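\documentclass[11pt,reqno,oneside]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bz}{B^0_{\infty,\infty}}
\newcommand{\Bo}{B^1_{\infty,\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\title{The Euler equations with variable coefficients of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

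\begin{document}

\begin{abstract}
We prove that the Euler equations with space-time variable coefficients on a bounded domain in $\RR^d$ are locally well-posed in $H^r$ for every $r>d/2+1$. The coefficients belong to $H^r$, and their time derivatives need only be integrable with values in a H\"older space $C^\alpha$, with $\alpha>0$ arbitrarily small. Under the same assumptions, blow-up is governed by the $\Bz$ norm, or the $\BMO$ norm, of the variable vorticity alone. Three-dimensional examples show that neither regularity assumption can be lowered. We also prove that a weighted form of the Piola identity is necessary for solvability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec1}

Let $\Omega\subset\RR^d$, where $d\ge2$, be a smooth bounded domain with outward normal $n$. Given a matrix field $a(t,x)$ and a vector field $\psi(t,x)$, we study the system
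\begin{equation}\label{E}
\begin{split}
&\p_tv_i+(v_m-\psi_m)a_{km}\p_kv_i+a_{ki}\p_kq=0,\qquad i=1,\dots,d,\\
&a_{ji}\p_jv_i=0
\end{split}
\end{equation}
in $\Omega$, with $v|_{t=0}=v_0$ and
\begin{equation}\label{BC}
(v_k-\psi_k)a_{jk}n_j=0\qquad\text{on }\p\Omega .
\end{equation}
Our aim is to determine which assumptions on $a$ and $\psi$ are needed for well-posedness in $H^r$ and for a Beale-Kato-Majda (BKM) criterion.

Equations of this form are obtained when an ideal fluid in a moving domain is pulled back to a fixed one, as in the Euler-plate system~\cite{KuT}. Here, however, $a$ need not come from a change of variables. For $a=I$ and $\psi=0$, the local theory in a bounded domain is classical~\cite{BB,Te}. The criterion of~\cite{BKM} was carried over to bounded domains in~\cite{F,SY}, and versions with $\BMO$ and Besov norms are given in~\cite{KT,KOT,OT}. In the whole space, the problem is ill-posed at $r=d/2+1$ for $d=2,3$ by~\cite{BL}.

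The general system was first treated by Ingimarson, Kukavica, and Tuffaha~\cite{IKT}. For $d=3$ and $r>5/2$, they proved local existence assuming the Piola identity and
\begin{equation}\label{old}
(a,a_t)\in L^\infty(H^{r+1}\times H^{r-1}),\qquad(\psi,\psi_t)\in L^\infty(H^r\times H^{r-1}).
\end{equation}
For $r=3$ and smoother coefficients, they also showed that $\|v\|_{H^1}+\|\zeta\|_{\BMO}$ is not integrable up to a blow-up time, where $\zeta$ is the variable vorticity. Recently, Ingimarson~\cite{I} extended this criterion to $r\in(5/2,3)$, with $(a,a_t)$ and $(\psi,\psi_t)$ in $L^\infty(H^{r+1}\times H^r)$, and gave a variant involving $\|v\|_{L^2}+\|\zeta\|_{L^\infty}$. The existence theorem of~\cite{IKT} is quoted in~\cite{I} with $H^r$ in place of $H^{r+1}$ in~\eqref{old}.

In the present paper, we assume essentially that
\[
a\in L^\infty H^r,\qquad\psi\in L^1H^r,\qquad a_t,\,g_t\in L^1C^\alpha\quad\text{for some }\alpha>0,
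\]
where $g$ is the boundary flux of $\psi$. Thus, the regularity required of the time derivatives does not depend on $r$, and $\psi_t$ need not exist in the interior. In this class, and for all $d\ge2$ and $r>d/2+1$, we prove existence, uniqueness, continuous dependence, and a BKM criterion that contains no norm of the velocity. We then show that the assumptions are sharp.

The main results are stated in Section~\ref{sec2}. In Section~\ref{sec3}, we prove the a~priori estimates. The equation for $\zeta$ contains $a_t\nabla v$ and $\nabla a\nabla q$, and estimating these products in $H^{r-1}$ is what forces $a_t,\psi_t\in H^{r-1}$. We work instead with the curl of the paraproduct of $(a^T)^{-1}$ and $v$, in the spirit of Alinhac's good unknown~\cite{A}. Its equation contains no pressure, and the time derivatives of $a$ and $v$ enter only through their $L^\infty$ norms. We also find, by subtracting a lift of the boundary flux, that $\|v\|_{L^2}$ is bounded by the data, contrary to what is suggested in~\cite{IKT,I}.

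In Section~\ref{sec4}, we construct the solution by an iteration in which every iterate satisfies a divergence and a boundary constraint exactly. We also prove there that the Piola identity is necessary, up to a weight. The blow-up criterion is derived in Section~\ref{sec5} from a div-curl estimate in the Zygmund class. Section~\ref{sec6} contains the examples. The first is a shear flow of the type used in~\cite{DM,BT}. The second exploits a resonance between a pressure that oscillates in time and a coefficient that oscillates in space.

\section{Preliminaries and main results}\label{sec2}

Fix $T>0$, $r>d/2+1$, and $0<\alpha<\min\{1,r-1-d/2\}$, so that $H^r\subset C^{1,\alpha}$. Function spaces are over $\Omega$ unless indicated otherwise, and Besov spaces on $\Omega$ are defined by restriction. We abbreviate $L^p(0,T;X)$ by $L^pX$. By $f\in L^1C^\alpha$ we mean that $f\in L^1C(\overline\Omega)$ and $\int_0^T\|f\|_{C^\alpha}\,dt<\infty$. Let $\cA$ be the algebra of functions with finite norm
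\[
\|f\|_{\cA}=\|f\|_{L^\infty H^r}+\|f_t\|_{L^1C^\alpha}.
\]
We assume that there is a scalar weight $\rho$ such that
\begin{equation}\label{H1}
a,\rho\in\cA,\qquad\inf|\det a|>0,\qquad\inf\rho>0,
\end{equation}
and such that $b=\rho a$ satisfies the Piola identity
\begin{equation}\label{H2}
\p_jb_{ji}=0,\qquad i=1,\dots,d .
\end{equation}
Denoting by $g=n_jb_{ji}\psi_i|_{\p\Omega}$ the boundary flux, we assume
\begin{equation}\label{H3}
\psi\in L^1H^r,\qquad g\in L^\infty H^{r-1/2}(\p\Omega),\qquad g_t\in L^1C^\alpha(\p\Omega),
\end{equation}
along with the compatibility condition
\begin{equation}\label{H4}
\int_{\p\Omega}g=0,\qquad t\in[0,T].
\end{equation}
A field $v$ is \emph{admissible} at time $t$ if $a_{ji}(t)\p_jv_i=0$ in $\Omega$ and $n\cdot b(t)v=g(t)$ on $\p\Omega$. A \emph{solution} on $[0,T_0]$ is a pair with $v\in L^\infty(0,T_0;H^r)$ and $v_t,\nabla q\in L^1(0,T_0;L^2)$ that satisfies \eqref{E}--\eqref{BC}. The constants $C$ depend only on $\Omega$, $r$, $\alpha$, $T$, and the bounds in \eqref{H1} and~\eqref{H3}.

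We begin with the a~priori estimates.

\begin{theorem}\label{T1}
Assume \eqref{H1}--\eqref{H4}. Every solution on $[0,T_0]$ satisfies $v_t,\nabla q\in L^1(0,T_0;C^\alpha)$ and
\begin{align}
\|v(t)\|_{L^2}&\le C(1+\|v_0\|_{L^2}),\label{en}\\
\|v(t)\|_{H^r}&\le C(1+\|v_0\|_{H^r})\exp\Big(C\int_0^t\|v\|_{W^{1,\infty}}\,ds\Big).\label{ap}
\end{align}
\end{theorem}

Next is the well-posedness theorem.

\begin{theorem}\label{T2}
Assume \eqref{H1}--\eqref{H4}, and let $v_0\in H^r$ be admissible at $t=0$.
\begin{enumerate}
\item[(i)] There is a solution on some interval $[0,T_0]$, where $T_0>0$ depends only on the coefficients and on a bound for $\|v_0\|_{H^r}$. On any interval, $(v,\nabla q)$ is unique.
\item[(ii)] If $a,\rho\in C([0,T];H^r)$ and $g\in C([0,T];H^{r-1/2}(\p\Omega))$, then $v\in C([0,T_0];H^r)$.
\item[(iii)] Suppose that $v$ exists on $[0,T_1]$. Let $(v_0^{(n)},a^{(n)},\rho^{(n)},\psi^{(n)})$ satisfy the same assumptions, with $v^{(n)}_0\to v_0$ in $H^r$ and with the coefficients converging in the norms of \eqref{H1} and~\eqref{H3}. Then $v^{(n)}$ exists on $[0,T_1]$ for large $n$, and $v^{(n)}\to v$ in the norm of $\cA$ on this interval.
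\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of~\cite{IKT} imply \eqref{H1}--\eqref{H4} with $\rho=\det(a^{-1})$, and so do those of~\cite{I}. Under either set of hypotheses, \eqref{pf} below and Lemma~\ref{LQ} give the additional regularity $v_t,\nabla q\in L^\infty H^{r-1}$ asserted in these papers.
\end{remark}

The blow-up criterion concerns the variable vorticity
\[
\zeta_{ij}=b_{\ell i}\p_\ell v_j-b_{\ell j}\p_\ell v_i ,
\]
whose entries, for $d=3$, are up to sign the components of the vector $\zeta$ in~\cite{IKT}.

\begin{theorem}\label{T3}
Assume \eqref{H1}--\eqref{H4}. If a solution cannot be continued to $[0,T]$, and $\hat T\le T$ is its maximal time of existence, then
\[
\int_0^{\hat T}\|\zeta(t)\|_{\Bz}\,dt=\infty .
\]
The same holds with the $\BMO(\Omega)$ seminorm, and hence with the $L^\infty$ norm.
\end{theorem}

The last two theorems address the assumptions. The structural ones are necessary and sufficient.

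\begin{theorem}\label{T4}
Let $a,\psi\in C^\infty([0,T]\times\overline\Omega)$, with $a$ invertible. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $t_0\in[0,T)$, there exist smooth fields satisfying $\eqref{E}_2$ and \eqref{BC} at time $t_0$, and each of them is the initial value of a solution on some interval $[t_0,t_0+\tau]$.
\item[(b)] There is a smooth weight $\rho>0$ for which \eqref{H2} and \eqref{H4} hold.
\end{enumerate}
\end{theorem}

As for regularity, $H^r$ cannot be replaced by any $H^s$ with $s<r$. Neither can we take $\alpha=0$ or use less than one time derivative.

\begin{theorem}\label{T5}
Let $d=3$, $r>5/2$, and $T=1$. There is a smooth bounded domain on which the following hold.
\begin{enumerate}
\item[(i)] There are time-independent coefficients, belonging to $H^s$ for all $s<r$ and satisfying \eqref{H2} with $\rho$ smooth and $g=0$, and a smooth admissible $v_0$, for which no $H^r$ solution exists on any time interval. One may take either $\psi=0$ or $a$ smooth.
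\item[(ii)] In \eqref{H1}, replace the norm $\|a_t\|_{L^1C^\alpha}$ by $\|a_t\|_{L^\infty L^\infty}$, or by $\|a\|_{C^\gamma([0,1];H^r)}$ with $\gamma<1$. Then there are a smooth admissible $v_0$ and a family of smooth coefficients, satisfying the resulting assumptions uniformly, such that for no $\tau>0$ do the solutions exist and stay uniformly bounded in $L^\infty(0,\tau;H^r)$. The same is true if, instead, $\|g_t\|_{L^1C^\alpha}$ in \eqref{H3} is replaced by $\|g_t\|_{L^\infty L^\infty}$ or by $\|g\|_{C^\gamma([0,1];H^{r-1/2}(\p\Omega))}$.
\end{enumerate}
\end{theorem}

\section{Proof of the a~priori estimates}\label{sec3}

We first rewrite the system. Let $L^2_\sigma$ be the space of $Z\in L^2$ with $\int_\Omega Z\cdot\nabla\varphi=0$ for all $\varphi\in H^1$. Using \eqref{H4}, solve $\Delta\phi=0$ with $\p_n\phi=g$, and set
\[
h=b^{-1}\nabla\phi,\qquad\chi=a(h-\psi).
\]
The Sobolev and Schauder estimates for the Neumann problem give $h\in\cA$. Also, $\chi\in L^1H^r$ is \emph{tangent}, i.e., $\chi\cdot n=0$ on $\p\Omega$. By \eqref{H2}, the system \eqref{E}--\eqref{BC} is equivalent to
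\begin{equation}\label{L}
D_tv+a^T\nabla q=0,\qquad b(v-h)\in L^2_\sigma,\qquad\text{where }D_t=\p_t+u\cdot\nabla,
\end{equation}
together with
\begin{equation}\label{U}
u=a(v-h)+\chi .
\end{equation}
In this section and in Section~\ref{sec41}, we allow any $a,\rho$ as in \eqref{H1}, any $h\in\cA$, and any tangent $\chi\in L^1H^r$. In particular, \eqref{H2} is not used there. By the \emph{linear problem} we mean \eqref{L} with a prescribed tangent field $u\in L^1H^r$, its solutions being taken in the same class as before. We write $z=v-h$ and
\begin{align*}
\mu(t)&=1+\|a_t\|_{C^\alpha}+\|\rho_t\|_{C^\alpha}+\|h_t\|_{C^\alpha}+\|\chi\|_{H^r}\in L^1(0,T),\\
\Theta(t)&=(\mu+\|u\|_{W^{1,\infty}})(1+\|v\|_{H^r})+\|u\|_{H^r}(1+\|v\|_{W^{1,\infty}}).
\end{align*}

Let $E$ be Stein's extension operator~\cite{St}. It is bounded on all $W^{k,p}$ with $k\ge0$ and $1\le p\le\infty$. By interpolation, it is also bounded on $H^s$ for $s\ge0$ and on $B^s_{\infty,\infty}$ for $s>0$. Thus, the Moser inequality
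\begin{equation}\label{mo}
\|\p^\beta f_1\,\p^{\beta'}f_2\|_{H^\sigma}\les\|f_1\|_{L^\infty}\|f_2\|_{H^s}+\|f_1\|_{H^s}\|f_2\|_{L^\infty},\qquad\sigma\ge0,\quad|\beta|+|\beta'|+\sigma\le s,
\end{equation}
transfers from $\RR^d$ to $\Omega$. With $\mathcal H$ denoting the harmonic extension, the operator $\mathcal Tf=f-\mathcal H((f\cdot n)n)$ is a bounded projection of $H^s$ onto its tangent fields, for every $s\ge1$.

\subsection{Pressure estimates}
At a fixed time, let $P$ be the orthogonal projection of $L^2(\rho\,dx)$ onto $b^{-1}L^2_\sigma$, and let $Q=I-P$. Then $Qf=a^T\nabla\phi$, where $\phi$ has mean zero and
\begin{equation}\label{neu}
\int_\Omega\Gamma\nabla\phi\cdot\nabla\varphi=\int_\Omega F\cdot\nabla\varphi,\qquad\varphi\in H^1,
\end{equation}
with $\Gamma=\rho aa^T$ and $F=bf$. In particular, $P(a^T\nabla\varphi)=0$ for every $\varphi\in H^1$.

\begin{lemma}\label{LQ}
The operator $Q$ is bounded, uniformly in time, on $H^s$ for $0\le s\le r$, on $C^\alpha$, and on $\Bo$. If $X=H^r$ or $X=C^\alpha$, then the operators associated with two sets of coefficients satisfy
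\[
\|Q_1-Q_2\|_{X\to X}\les\|a_1-a_2\|_X+\|\rho_1-\rho_2\|_X .
\]
\end{lemma}

\begin{proof}
For $X=C^\alpha$ or $X=C^{1,\alpha}$ and a uniformly positive $\Gamma\in X$, the Schauder theory of the conormal problem gives $\|\nabla\phi\|_X\les\|F\|_X$; see \cite[Chapter~3]{T} and \cite[Section~6.7]{GT}. The bound on $\Bo=(C^\alpha,C^{1,\alpha})_{1-\alpha,\infty}$ follows by interpolation~\cite{Tr}.

For the bound on $H^r$, we may assume by approximation that $\Gamma$ and $F$ are smooth. Let $\eta$ be a cutoff supported in a ball $B_\eps(x_0)$ with $x_0\in\overline\Omega$, and let $\Gamma_0=\Gamma(x_0)$. Then
\[
\int_\Omega\Gamma_0\nabla(\eta\phi)\cdot\nabla\varphi=\int_\Omega\big((\Gamma_0-\Gamma)\nabla(\eta\phi)+\eta F+\phi\Gamma\nabla\eta\big)\cdot\nabla\varphi+\int_\Omega\varphi\,(F-\Gamma\nabla\phi)\cdot\nabla\eta .
\]
Choose $\tilde\eta\in C_0^\infty(B_{2\eps}(x_0);[0,1])$ equal to $1$ on $B_\eps(x_0)$. Applying \eqref{mo} to the product of $\tilde\eta(\Gamma_0-\Gamma)$ and $\nabla(\eta\phi)$, we get
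\[
\|(\Gamma_0-\Gamma)\nabla(\eta\phi)\|_{H^r}\le C\eps\|\eta\phi\|_{H^{r+1}}+C_{\eps,\eta}\|\phi\|_{H^r}.
\]
For small $\eps$, the estimate for the Neumann problem with constant coefficients therefore yields $\|\eta\phi\|_{H^{r+1}}\les\|F\|_{H^r}+\|\phi\|_{H^r}$. We sum over a partition of unity and absorb $\|\phi\|_{H^r}$, using interpolation and $\|\phi\|_{H^1}\les\|F\|_{L^2}$. This proves the case $s=r$, and the other values of $s$ follow by interpolation with $L^2$.

Finally, $\phi_1-\phi_2$ solves \eqref{neu} with $\Gamma=\Gamma_1$ and $F=(b_1-b_2)f-(\Gamma_1-\Gamma_2)\nabla\phi_2$, which gives the last assertion.
\end{proof}

Set $\cL Z=D_tZ-Z\cdot\nabla u+Z\dv u$. Since $u$ is tangent, an integration by parts shows that, for $\varphi$ smooth in space,
\begin{equation}\label{lie}
\frac{d}{dt}\int_\Omega Z\cdot\nabla\varphi=\int_\Omega\cL Z\cdot\nabla\varphi+\int_\Omega Z\cdot\nabla D_t\varphi .
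\end{equation}
By the product rule,
\begin{equation}\label{G}
b^{-1}\cL(bz)=D_tz-Gz,\qquad\text{where }Gz=b^{-1}\big((bz)\cdot\nabla u-(D_tb)z\big)-z\dv u .
\end{equation}

\begin{lemma}\label{LP}
A solution of the linear problem satisfies
\begin{equation}\label{pf}
D_tv=-a^T\nabla q=Q(Gz+D_th)
\end{equation}
and $\|v_t\|_{C^\alpha}+\|\nabla q\|_{C^\alpha}\les\Theta$.
\end{lemma}

\begin{proof}
We have $bz\in L^2_\sigma$ at all times. Hence, \eqref{lie} with a time-independent $\varphi$ gives $\cL(bz)\in L^2_\sigma$, which means that $QD_tz=Q(Gz)$. Applying $Q$ to \eqref{L} proves \eqref{pf}. The estimate follows from Lemma~\ref{LQ} and
\[
\|G\|_{C^\alpha}+\|D_th\|_{C^\alpha}\les\mu+\|u\|_{H^r},\qquad\|z\|_{C^\alpha}\les1+\|v\|_{W^{1,\infty}},\qquad\|u\cdot\nabla v\|_{C^\alpha}\les\|u\|_{W^{1,\infty}}\|v\|_{H^r}.\qedhere
\]
\end{proof}

\subsection{Vorticity estimates}
We need a transport estimate that involves only norms over $\Omega$. As in~\cite{I}, we use the Slobodeckij norm.

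\begin{lemma}\label{LT}
Let $u\in L^1H^r$ be tangent, and let $s\in\{r-1,r\}$. For $f_0\in H^s$ and $F\in L^1H^s$, the problem $D_tf=F$, $f(0)=f_0$, has a unique solution in $L^\infty H^s$. It belongs to $C([0,T];H^s)$ and satisfies
\begin{equation}\label{tr1}
\|f(t)\|_{H^s}\les e^{C\|u\|_{L^1H^r}}\Big(\|f_0\|_{H^s}+\int_0^t\|F\|_{H^s}\Big).
\end{equation}
For $s=r-1$, we also have
\begin{equation}\label{tr2}
\|f(t)\|_{H^s}\les\|f_0\|_{H^s}+\int_0^t\big(\|F\|_{H^s}+\|u\|_{W^{1,\infty}}\|f\|_{H^s}+\|u\|_{H^r}\|f\|_{L^\infty}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $s=k+\sigma$, with $k$ an integer and $0\le\sigma<1$. We use the norm $\sum_{|\beta|\le k}\|\p^\beta f\|_{H^\sigma}$, where $H^\sigma$ carries the Slobodeckij norm if $\sigma>0$.

The flow of $u$ from time $\tau$ to time $t$ is a bi-Lipschitz map of $\overline\Omega$ onto itself, with constants at most $\Lambda_{\tau,t}=\exp(C\int_\tau^t\|u\|_{W^{1,\infty}})$. By a change of variables, composition with this map or its inverse has norm at most $\Lambda_{\tau,t}$ on $H^\sigma$, after increasing $C$. By the density of smooth functions, these compositions are strongly continuous in time. Also, $L^\infty L^2$ solutions of the transport equation are given by Duhamel's formula along the flow, which yields uniqueness.

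Now let $f\in L^\infty H^s$ be a solution. For $|\beta|\le k$, we have $D_t\p^\beta f=F_\beta:=\p^\beta F-[\p^\beta,u\cdot\nabla]f$. If $s=r-1$, we apply \eqref{mo} to $\nabla u$ and $f$, obtaining
\[
\|[\p^\beta,u\cdot\nabla]f\|_{H^\sigma}\les\|u\|_{W^{1,\infty}}\|f\|_{H^s}+\|u\|_{H^r}\|f\|_{L^\infty}\les\|u\|_{H^r}\|f\|_{H^s}.
\]
If $s=r$, we apply it to $\nabla u$ and $\nabla f$, obtaining the last of these bounds. Duhamel's formula then shows that $\p^\beta f\in C([0,T];H^\sigma)$ and
\[
\|\p^\beta f(t)\|_{H^\sigma}\le\Lambda_{\tau,t}\Big(\|\p^\beta f(\tau)\|_{H^\sigma}+\int_\tau^t\|F_\beta\|_{H^\sigma}\Big),\qquad\tau<t .
\]
Summing this over a partition of $[0,t]$ whose mesh tends to zero gives \eqref{tr2} and, by Gronwall's lemma, \eqref{tr1}.

For existence, approximate $f_0$, $F$, and $u$ by spatially smooth functions, keeping $u$ tangent by means of $\mathcal T$. Solve along characteristics, and pass to a weak limit using~\eqref{tr1}.
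\end{proof}

On $\RR^d$, let $\Delta_j$ and $S_j$ be the inhomogeneous Littlewood-Paley operators. Following Bony~\cite{Bo}, put
\[
\mathsf T_{f_1}f_2=\sum_jS_{j-1}f_1\,\Delta_jf_2,\qquad\Pi(f_1,f_2)=f_1f_2-\mathsf T_{f_1}f_2=\sum_j\Delta_jf_1\,S_{j+2}f_2 .
\]
For $X=H^r$, we have the standard estimates \cite[Section~2.8]{BCD}
\begin{equation}\label{pp}
\|\mathsf T_{f_1}f_2\|_{X}\les\|f_1\|_{L^\infty}\|f_2\|_X,\qquad\|\Pi(f_1,f_2)\|_X\les\|f_1\|_X\|f_2\|_{L^\infty}.
\end{equation}
They also hold with $L^\infty$ in place of $X$ on the left and $W^{1,\infty}$ in place of $X$ on the right, because $\|\Delta_jf\|_{L^\infty}\les2^{-j}\|f\|_{W^{1,\infty}}$.

Let $A=(a^T)^{-1}$, $\bar A=EA$, and $\bar v=Ev$. In $\Omega$, we define the modified velocity and vorticity by
\begin{equation}\label{w}
w=\mathsf T_{\bar A}\bar v=Av-\Pi(\bar A,\bar v),\qquad\omega=\curl w,
\end{equation}
where $(\curl w)_{k\ell}=\p_kw_\ell-\p_\ell w_k$.

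\begin{lemma}\label{LV}
For a solution of the linear problem, we have $\omega\in C([0,T_0];H^{r-1})$ and
\[
\|\omega(t)\|_{H^{r-1}}\les\|v_0\|_{H^r}+\int_0^t\Theta .
\]
\end{lemma}

\begin{proof}
Write $\p_0=\p_t$. By the product rule, for $k=0,\dots,d$ we have in $\Omega$
\begin{equation}\label{Fk}
\p_kw=A\p_kv+F^k,\qquad F^k=\mathsf T_{\p_k\bar A}\bar v-\Pi(\bar A,\p_k\bar v).
\end{equation}
By \eqref{pp} and Lemma~\ref{LP},
\[
\|F^0\|_{H^r}\les\|a_t\|_{L^\infty}\|v\|_{H^r}+\|v_t\|_{L^\infty}\les\Theta .
\]
For $k\ge1$, we have $\|F^k\|_{H^r}\les\|v\|_{H^r}$ and $\|F^k\|_{L^\infty}\les\|v\|_{W^{1,\infty}}$. In particular, $\|\nabla w\|_{L^\infty}\les\|v\|_{W^{1,\infty}}$, while $\|w\|_{H^r}\les\|v\|_{H^r}$ by \eqref{pp}. Since $AD_tv=-\nabla q$, the identity \eqref{Fk} gives
\[
D_tw+\nabla q=F:=F^0+\sum_{k=1}^du_kF^k,
\]
and $\|F\|_{H^r}\les\Theta$ by \eqref{mo}. Taking the curl removes the pressure:
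\begin{equation}\label{om}
D_t\omega=\cN,\qquad\cN_{k\ell}=(\curl F)_{k\ell}-\p_ku_j\p_jw_\ell+\p_\ell u_j\p_jw_k .
\end{equation}
By \eqref{mo} again, $\|\cN\|_{H^{r-1}}\les\Theta$. The claim now follows from Lemma~\ref{LT}.
\end{proof}

\subsection{Velocity estimates}
We use the homotopy formula of Costabel and McIntosh \cite[Section~4]{CM}. On a bounded Lipschitz domain, there are operators $\mathcal R_1$, $\mathcal R$, and $\mathcal K$ such that every vector field $f$ satisfies
\[
f=\nabla\mathcal R_1f+\mathcal R\curl f+\mathcal Kf .
\]
Here $\mathcal R_1$ and $\mathcal R$ are pseudodifferential operators of order $-1$. For all $s\in\RR$, they map $H^s(\Omega)$ to $H^{s+1}(\Omega)$ and $B^s_{\infty,\infty}(\Omega)$ to $B^{s+1}_{\infty,\infty}(\Omega)$. The operator $\mathcal K$ maps $L^2$ continuously to $C^\infty(\overline\Omega)$. It follows that
\begin{equation}\label{dc}
P(a^Tf)=P\big(a^T(\mathcal R\curl f+\mathcal Kf)\big).
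\end{equation}
The constraint in \eqref{L} says that $v=Pv+Qh$. Combining this with \eqref{w} and \eqref{dc}, we obtain
\begin{equation}\label{rec}
v=P\Big(a^T\big(\mathcal R\omega+\mathcal Kw+\Pi(\bar A,\bar v)\big)\Big)+Qh .
\end{equation}
By Lemma~\ref{LQ} and \eqref{pp}, we get $\|v\|_{H^r}\les1+\|\omega\|_{H^{r-1}}+\|v\|_{L^\infty}$. Therefore, by Lemmas~\ref{LP} and~\ref{LV}, every solution of the linear problem satisfies
\begin{equation}\label{main}
\|v(t)\|_{H^r}\les1+\|v_0\|_{H^r}+\int_0^t\Theta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first assertion is contained in Lemma~\ref{LP}. By \eqref{U}, we have $\|u\|_X\les\mu+\|v\|_X$ for $X=W^{1,\infty}$ and $X=H^r$. Hence $\Theta\les(\mu+\|v\|_{W^{1,\infty}})(1+\|v\|_{H^r})$, and \eqref{ap} follows from \eqref{main} and Gronwall's lemma.

For \eqref{en}, we test $D_tz+a^T\nabla q=-D_th$ with $\rho z$. The pressure drops out, since $bz\in L^2_\sigma$. Also, $\rho u=bz+\rho\chi$ is tangent and has divergence $\dv(\rho\chi)$. Thus,
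\[
\frac12\frac d{dt}\int_\Omega\rho|z|^2=\frac12\int_\Omega\big(\rho_t+\dv(\rho\chi)\big)|z|^2-\int_\Omega\rho z\cdot\big(h_t+(az+\chi)\cdot\nabla h\big)\les\mu\Big(1+\int_\Omega\rho|z|^2\Big),
\]
and Gronwall's lemma applies.
\end{proof}

We end the section with a stability estimate. It uses the algebra norm $\|f\|_{\cB}=\|f\|_{L^\infty W^{1,\infty}}+\|f_t\|_{L^1L^\infty}$.

\begin{lemma}\label{LS}
For $i=1,2$, let $(v_i,q_i)$ solve the linear problem on $[0,T_0]$ with coefficients $(a_i,\rho_i,h_i,u_i)$. Suppose that $\|v_i\|_{L^\infty H^r}+\|u_i\|_{L^1H^r}\le M$, and let
\[
\delta=\|v_1(0)-v_2(0)\|_{L^2}+\|(a_1-a_2,\rho_1-\rho_2,h_1-h_2)\|_{\cB}.
\]
Then
\begin{equation}\label{st1}
\|v_1(t)-v_2(t)\|_{L^2}\le C_M\Big(\delta+\int_0^t\|u_1-u_2\|_{L^2}\Big).
\end{equation}
If both solutions also satisfy \eqref{U}, then
\begin{equation}\label{st2}
\|v_1-v_2\|_{L^\infty L^2}\le C_M\big(\delta+\|\chi_1-\chi_2\|_{L^1L^2}\big).
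\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{LP}, we have $\|v_2\|_{\cA}+\|\nabla q_2\|_{L^1L^2}\le C_M$. Let $p=b_1^{-1}(b_1z_1-b_2z_2)$, so that $b_1p\in L^2_\sigma$. Then $p=v_1-v_2+\vartheta$, where
\[
\vartheta=h_2-h_1+b_1^{-1}(b_1-b_2)z_2,\qquad\|\vartheta\|_{\cB}\le C_M\delta .
\]
Subtracting the equations, we get
\[
(\p_t+u_1\cdot\nabla)p+a_1^T\nabla(q_1-q_2)=(\p_t+u_1\cdot\nabla)\vartheta-(u_1-u_2)\cdot\nabla v_2-(a_1-a_2)^T\nabla q_2 .
\]
The norm of the right side in $L^1(0,t;L^2)$ is bounded by the right side of \eqref{st1}. Testing with $\rho_1p$ removes the pressure on the left, and \eqref{st1} follows from Gronwall's lemma. Under \eqref{U}, we have $\|u_1-u_2\|_{L^2}\les\|v_1-v_2\|_{L^2}+C_M\delta+\|\chi_1-\chi_2\|_{L^2}$, which gives~\eqref{st2}.
\end{proof}

\section{Existence}\label{sec4}

\subsection{Construction of the solution}\label{sec41}

\begin{proof}[Proof of Theorem~\ref{T2}]
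\emph{Step 1: The linear problem with smooth coefficients.}
Suppose that $a,\rho,h\in W^{1,1}(0,T;H^k)$, $u\in L^1H^k$, and $v_0\in H^k$ for all $k$. Suppose also that $u$ is tangent and $b(0)(v_0-h(0))\in L^2_\sigma$. Consider the equation
\[
D_tz=Q(Gz)-PD_th,\qquad z(0)=v_0-h(0).
\]
Lemmas~\ref{LQ} and~\ref{LT} apply with any large $k$ in place of $r$, and the norm of $z\mapsto Q(Gz)$ on $H^k$ is integrable in time. Hence, Picard iteration gives a solution $z\in C([0,T];H^k)$ for all $k$. By \eqref{G},
\[
\cL(bz)=-bP(Gz+D_th)\in L^2_\sigma .
\]
Use \eqref{lie} with a function $\varphi$ that solves $D_t\varphi=0$ and has an arbitrary smooth value at a given time. We find that $\int_\Omega bz\cdot\nabla\varphi$ is constant in time, hence zero. Thus, $bz\in L^2_\sigma$ at all times. Since $D_t(z+h)=Q(Gz+D_th)$ is of the form $-a^T\nabla q$, the field $v=z+h$ solves~\eqref{L}.

\emph{Step 2: The iteration.}
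For $f=a,\rho,h$, let $f^{(n)}=S_nEf|_\Omega$. Also, let
\[
\chi^{(n)}=\mathcal T(S_nE\chi|_\Omega),\qquad v_0^{(n)}=h^{(n)}(0)+P^{(n)}(0)\big(S_nE(v_0-h(0))|_\Omega\big).
\]
For $n\ge n_0$, these coefficients satisfy our bounds uniformly, with $\mu^{(n)}\les\mu$. By Lemma~\ref{LQ}, we have $\|v_0^{(n)}\|_{H^r}\les1+\|v_0\|_{H^r}$ and
\begin{equation}\label{rate}
\|(a^{(n)}-a,\rho^{(n)}-\rho,h^{(n)}-h)\|_{\cB}+\|\chi^{(n)}-\chi\|_{L^1L^2}+\|v_0^{(n)}-v_0\|_{L^2}\les2^{-n\alpha}(1+\|v_0\|_{H^r}).
\end{equation}
Start with $v^{(n_0)}=h^{(n_0)}$. Given $v^{(n)}$, define the tangent field $u^{(n)}=a^{(n)}(v^{(n)}-h^{(n)})+\chi^{(n)}$. Let $v^{(n+1)}$ be the solution from Step~1 with the coefficients $(a^{(n+1)},\rho^{(n+1)},h^{(n+1)},u^{(n)})$ and the datum $v_0^{(n+1)}$.

Suppose that $\|v^{(n)}\|_{H^r}\le M$ on $[0,T_0]$. Then $\|u^{(n)}\|_{H^r}\les M+\mu$, so \eqref{main} and Gronwall's lemma give
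\[
1+\|v^{(n+1)}(t)\|_{H^r}\le C_1(1+\|v_0\|_{H^r})\exp\Big(C\int_0^{T_0}(M+\mu)\Big),\qquad t\le T_0 .
\]
We take $M=2C_1(1+\|v_0\|_{H^r})$, with $C_1$ large enough to cover the first iterate. We then choose $T_0$ so that the exponential is at most $2$. By induction, all the iterates are bounded by $M$.

\emph{Step 3: Convergence and uniqueness.}
Let $d_n=\sup_{[0,T_0]}\|v^{(n+1)}-v^{(n)}\|_{L^2}$. By \eqref{st1} and \eqref{rate},
\[
d_n\le C_M(2^{-n\alpha}+T_0d_{n-1}),\qquad n>n_0 .
\]
Decreasing $T_0$ so that $C_MT_0\le1/2$, we get $\sum_nd_n<\infty$. By interpolation, $v^{(n)}$ converges in $C([0,T_0];C^1(\overline\Omega))$ to some $v\in L^\infty(0,T_0;H^r)$. By Lemma~\ref{LP}, the functions $(M+\mu)^{-1}(v_t^{(n)},\nabla q^{(n)})$ are bounded in $L^\infty L^2$, so a subsequence converges weakly-$*$. Passing to the limit, we obtain a solution of \eqref{L}--\eqref{U}. Uniqueness follows from \eqref{st2}, and (i) is proven.

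The time $T_0$ depends on $\mu$ only through $\|\mu\|_{L^1}$ and the modulus of continuity of $t\mapsto\int_0^t\mu$. Therefore, the same length of existence is available from any initial time, as long as we stay within $[0,T]$.

\emph{Step 4: Continuity in time.}
Consider \eqref{rec} for two velocities bounded by $M$ in $H^r$ and for two sets of coefficients, possibly at different times. By Lemma~\ref{LQ} and \eqref{pp},
\begin{equation}\label{dif}
\|v_1-v_2\|_{H^r}\le C_M\big(\|\omega_1-\omega_2\|_{H^{r-1}}+\|v_1-v_2\|_{L^\infty}+\|(a_1-a_2,\rho_1-\rho_2,h_1-h_2)\|_{H^r}\big).
\end{equation}
Since $\omega$ is continuous in $H^{r-1}$ and $v$ is continuous in $L^\infty$, this proves (ii).

\emph{Step 5: Continuous dependence.}
We adapt the argument of Kato~\cite{K}. The superscript $(n)$ now refers to the data in (iii), so that $h^{(n)}\to h$ in $\cA$ and $\chi^{(n)}\to\chi$ in $L^1H^r$. Since $\mu^{(n)}\to\mu$ in $L^1$, the solutions exist on a common interval $[0,T_0]$ and are uniformly bounded in $H^r$ there. It suffices to prove convergence on this interval, as finitely many repetitions of the argument then reach $T_1$.

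By \eqref{st2} and interpolation, $v^{(n)}\to v$ in $L^\infty C^{1,\alpha}$ and in $L^\infty H^{r-1}$. Hence, $u^{(n)}\to u$ in $L^1C^{1,\alpha}$ and in $L^1H^{r-1}$. By \eqref{pf} and Lemma~\ref{LQ}, we then have $v^{(n)}_t\to v_t$ in $L^1C^\alpha$. The expressions in \eqref{Fk} and \eqref{om} are multilinear, so \eqref{pp} and \eqref{dif} give
\[
\|\cN^{(n)}-\cN\|_{H^{r-1}}\le C_M\,\mu\,y_n+e_n,\qquad y_n=\|\omega^{(n)}-\omega\|_{H^{r-1}},
\]
where $e_n\to0$ in $L^1(0,T_0)$.

Given $\eps>0$, choose $\omega_0^\eps\in H^r$ and $\cN^\eps\in L^1H^r$ within $\eps$ of $\omega(0)$ and $\cN$ in $H^{r-1}$ and $L^1H^{r-1}$, respectively. By Lemma~\ref{LT}, the solution of $D_t\omega^\eps=\cN^\eps$ with $\omega^\eps(0)=\omega_0^\eps$ lies in $L^\infty H^r$ and satisfies $\|\omega^\eps-\omega\|_{L^\infty H^{r-1}}\le C_M\eps$. Moreover,
\[
(\p_t+u^{(n)}\cdot\nabla)(\omega^{(n)}-\omega^\eps)=\cN^{(n)}-\cN^\eps-(u^{(n)}-u)\cdot\nabla\omega^\eps,
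\]
and the last term tends to zero in $L^1H^{r-1}$ for fixed $\eps$. By \eqref{tr1},
\[
y_n(t)\le C_M\eps+o(1)+C_M\int_0^t\mu\,y_n\qquad\text{as }n\to\infty .
\]
Thus $y_n\to0$ uniformly, and \eqref{dif} gives (iii).
\end{proof}

\subsection{Necessity of the Piola and compatibility conditions}

\begin{proof}[Proof of Theorem~\ref{T4}]
If (b) holds, then $h(t_0)$ is smooth and admissible, and (a) follows from Theorem~\ref{T2}. Now assume (a), and fix $t_0\in[0,T)$.

\emph{Step 1: A candidate for the weight.}
On $H^1\times H^1$, consider the form
\[
B_t(\varphi,\phi)=\int_\Omega\p_j(a_{ji}\varphi)\,a_{ki}\p_k\phi .
\]
By G\aa rding's inequality, it defines a Fredholm operator of index zero. If $B_t(\cdot,\phi)=0$, then $\phi$ is smooth and solves $a_{ji}\p_j(a_{ki}\p_k\phi)=0$ with $n\cdot aa^T\nabla\phi=0$. By the strong maximum principle and Hopf's lemma, $\phi$ is constant. Hence, the solutions of $B_t(\rho,\cdot)=0$ form a line for every $t$. Since this dimension is constant, we may choose a generator $\rho(t)$ that depends smoothly on $t$ near $t_0$. It is smooth in $x$ by elliptic regularity.

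Set $\beta_i=\p_j(\rho a_{ji})$ and $Y=a\beta$. The equation $B_t(\rho,\cdot)=0$ says that $Y\in L^2_\sigma$. We shall prove that $\beta(t_0)=0$. Suppose that this is false.

\emph{Step 2: A quadratic identity.}
For any solution, an integration by parts gives $\int_\Omega\beta\cdot v=\int_{\p\Omega}\rho\,n\cdot a\psi$. We differentiate in time and use $\int_\Omega\beta\cdot a^T\nabla q=0$. Since $v$ is continuous with values in $C^1(\overline\Omega)$, we get at $t=t_0$
\[
\int_\Omega\beta_t\cdot v_0-\int_\Omega\beta\cdot\big(a(v_0-\psi)\cdot\nabla v_0\big)=\frac d{dt}\int_{\p\Omega}\rho\,n\cdot a\psi .
\]
From here on, all quantities are evaluated at $t_0$. Let $z$ be smooth, with
\begin{equation}\label{hom}
a_{ji}\p_jz_i=0\ \text{ in }\Omega,\qquad n\cdot az=0\ \text{ on }\p\Omega .
\end{equation}
By (a), we may replace $v_0$ by $v_0+\lambda z$ for any $\lambda\in\RR$. The coefficient of $\lambda^2$ must vanish, and after an integration by parts this reads
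\begin{equation}\label{quad}
\int_\Omega S_{mi}z_mz_i=0,\qquad S_{mi}=\p_k(a_{km}\beta_i).
\end{equation}

\emph{Step 3: Localization.}
Let $e\in\RR^d\setminus\{0\}$, and let $\xi\in C_0^\infty(\Omega;\RR^d)$ be orthogonal to $a^Te$ at every point. Put $f^N=\xi\cos(Ne\cdot x)$ and $c_N=\int_\Omega\beta\cdot f^N/\int_\Omega|\beta|^2$, so that $c_N\to0$. The functional
\[
\varphi\mapsto\int_\Omega(f^N_i-c_N\beta_i)\,\p_j(a_{ji}\varphi)
\]
vanishes at $\varphi=\rho$. It tends to zero in $(H^1)^*$, because $a_{ji}\p_jf^N_i=(a_{ji}\p_j\xi_i)\cos(Ne\cdot x)$. Hence, it equals $B_{t_0}(\cdot,\phi_N)$ for smooth functions $\phi_N$ that tend to zero in $H^1$. The fields $z^N=f^N-c_N\beta-a^T\nabla\phi_N$ satisfy \eqref{hom}, and $z^N-f^N\to0$ in $L^2$. Letting $N\to\infty$ in \eqref{quad}, we obtain $\int_\Omega S_{mi}\xi_m\xi_i=0$.

Given $x_0\in\Omega$, choose $e$ orthogonal to $Y(x_0)$. Let $\xi$ be an arbitrary cutoff times the component of $\beta$ orthogonal to $a^Te$. This component equals $\beta$ at $x_0$, so we conclude that $S_{mi}\beta_m\beta_i=0$ in $\Omega$.

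\emph{Step 4: The contradiction.}
Let $\sigma_m=\p_ka_{km}$. The last identity and the formula $\beta=\rho\sigma+a^T\nabla\rho$ give
\[
Y\cdot\nabla|\beta|^2=-2(\sigma\cdot\beta)|\beta|^2,\qquad Y\cdot\nabla\rho=|\beta|^2-\rho\,\sigma\cdot\beta .
\]
Therefore, on the nonempty open set $U=\{x\in\Omega:Y\neq0\}$,
\[
Y\cdot\nabla\frac{\rho}{|\beta|}=|\beta|>0 .
\]
Since $Y$ is tangent and divergence-free, its flow $\Phi_s$ preserves $U$ and the Lebesgue measure. Thus, $\int_U\arctan(\rho/|\beta|)\circ\Phi_s$ is both constant and strictly increasing in $s$, which is impossible.

We have shown that $\beta=0$, i.e., $\nabla\rho=-\rho A\sigma$. Integrating along paths, we see that $\rho$ has no zeros, so $A\sigma$ is a gradient. This holds for all $t_0<T$, and by continuity for $t_0=T$. Normalizing $\rho$ to be $1$ at a fixed point of $\Omega$, we get a smooth positive weight on $[0,T]\times\overline\Omega$ that satisfies \eqref{H2}. Finally, \eqref{H4} follows by applying the divergence theorem to $bv_0$.
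\end{proof}

\section{The Beale-Kato-Majda criterion}\label{sec5}

We first prove an endpoint div-curl estimate.

\begin{lemma}\label{LB}
If $v\in H^r$ is admissible, then $\|v\|_{\Bo}\les1+\|v\|_{L^2}+\|\zeta\|_{\Bz}$.
\end{lemma}

\begin{proof}
Since $\nabla=A(a^T\nabla)$, we have
\[
(\curl(Av))_{k\ell}=\rho^{-1}A_{ki}A_{\ell j}\zeta_{ij}+(\p_kA_{\ell j}-\p_\ell A_{kj})v_j .
\]
Lipschitz functions are pointwise multipliers of $\Bz$; see \cite[Section~2.8]{BCD}. Hence, $\|\curl(Av)\|_{\Bz}\les\|\zeta\|_{\Bz}+\|v\|_{L^\infty}$. Now we write $v=P(a^TAv)+Qh$ and apply \eqref{dc} with $f=Av$. By Lemma~\ref{LQ},
\[
\|v\|_{\Bo}\les1+\|\zeta\|_{\Bz}+\|v\|_{L^\infty}.
\]
The last term is absorbed using $\|v\|_{L^\infty}\le\eps\|v\|_{\Bo}+C_\eps\|v\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
As in~\cite{KOT}, we split the Littlewood-Paley series of $Ev$ at an index $J$, obtaining
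\[
\|v\|_{W^{1,\infty}}\les J\|v\|_{\Bo}+2^{-J\alpha}\|v\|_{H^r},\qquad J\ge1 .
\]
Let $y=\log(e+\|v\|_{H^r})$, and take $J$ to be a large multiple of $y$. By Lemma~\ref{LB} and \eqref{en},
\[
\|v\|_{W^{1,\infty}}\les(1+\|v_0\|_{L^2}+\|\zeta\|_{\Bz})\,y .
\]
We insert this in the logarithm of \eqref{ap} and apply Gronwall's lemma. The result is
\[
y(t)\le Cy(0)\exp\Big(C\int_0^t\big(1+\|v_0\|_{L^2}+\|\zeta\|_{\Bz}\big)\,ds\Big),\qquad t<\hat T .
\]
If the integral in the theorem were finite, then $v$ would be bounded in $H^r$ on $[0,\hat T)$. By Theorem~\ref{T2}, we could restart it from a time close to $\hat T$ and continue it beyond $\hat T$, or up to $T$ if $\hat T=T$. This is a contradiction.

For the $\BMO$ version, fix $\eta\in C_0^\infty(\Omega)$ with $\int_\Omega\eta=1$. By Jones' theorem~\cite{J}, a function in $\BMO(\Omega)$ extends to $\BMO(\RR^d)$ with a comparable seminorm. Compactly supported cutoffs of this extension belong to $\Bz(\RR^d)$. Thus,
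\[
\|\zeta\|_{\Bz}\les[\zeta]_{\BMO}+\Big|\int_\Omega\eta\zeta\Big|\les[\zeta]_{\BMO}+\|v\|_{L^2},
\]
and the last term is bounded by~\eqref{en}.
\end{proof}

\section{Optimality of the regularity assumptions}\label{sec6}

Let $\TT=\RR/2\pi\mathbb Z$. Let $\Omega\subset\RR^3$ be the region between two nested tori, with a diffeomorphism $y$ from $\overline\Omega$ onto the closure of the channel $(0,1)\times\TT^2$. Coefficients $(a,\rho,\psi)$ on the channel correspond to $((\nabla y)^{-1}a,\rho|\det\nabla y|,\psi)$ on $\Omega$, while $v$, $q$, and $h$ are simply composed with $y$. This preserves the equations and the assumptions, and it changes the norms by fixed factors. Thus, we may work in the channel, where we take $\rho=1$. Likewise, the preceding results apply on the cylinder $(0,1)\times\TT$, which is diffeomorphic to an annulus.

\begin{proof}[Proof of Theorem~\ref{T5}(i)]
Let $\sigma=\sigma(y_1)$ be compactly supported in $(0,1)$, with $|\sigma|\le1/2$, and let it belong to $H^s$ for all $s<r$ but not to $H^r$. Take either
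\[
a=\operatorname{diag}\big(1,1+\sigma,(1+\sigma)^{-1}\big),\quad\psi=0,\qquad\text{or}\qquad a=I,\quad\psi=-\sigma e_2 .
\]
In both cases, \eqref{H2} holds, $g=0$, and
\[
v=\big(0,\,1,\,\sin(y_2-t-t\sigma(y_1))\big),\qquad q=0,
\]
is a solution with a smooth initial value. By Theorem~\ref{T2}, it is the only solution in $H^s$ for $5/2<s<r$. If $v(t)\in H^r$ for some $t>0$, then $e^{it\sigma}\in H^r(0,1)$. Taking local logarithms gives $\sigma\in H^r$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(ii)]
\emph{Step 1: The profiles.}
For $\lambda\ge1$, we choose a smooth harmonic function $\phi$ on $[0,1]\times\TT$ and a function $\eta\in C_0^\infty((0,1)\times\TT)$ such that
\[
\|\eta\|_{L^2}=1,\qquad(\p_2-\p_1)\phi\ge\lambda\ \text{ on }\operatorname{supp}\eta .
\]
For the $C^\gamma$ statements, take $\phi=-\lambda y_1$ and an $\eta$ independent of $\lambda$. For the $L^\infty$ statements, take
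\[
\phi=\sum_{j=1}^Lj^{-2}e^{-jy_1}\sin jy_2 .
\]
Here $(\p_2-\p_1)\phi(0,0)\ge\log L$, so a suitable $\eta$ exists once $L$ is large. In both cases, let $p_i=\p_1\phi(i,\cdot)$ for $i=0,1$, and define
\[
W=\Big((1-y_1)p_0+y_1p_1,\ \int_0^{y_2}(p_0-p_1)\Big).
\]
This field is periodic in $y_2$ and divergence-free, and $W-\nabla\phi$ is tangent. Hence $Q_0W=\nabla\phi$, where $Q_0$ is the projection $Q$ for $a=I$. For the second choice of $\phi$, the norm $\|W\|_{L^\infty}$ is bounded independently of $L$, since the partial sums of $\sum j^{-1}\sin jy_2$ are uniformly bounded.

Let $N$ be a large integer and $\epsilon(t)=N^{-1}\sin Nt$. For a function $f$ on the cylinder, write $f^\sharp(t,y)=f(y_1,y_2-t)$. Set $\theta=1$ for the statements about $a$, and $\theta=0$ for those about $g$. Below, the constants in $O(\cdot)$ may depend on $\lambda$, but not on $N$ or $t\in[0,1]$.

\emph{Step 2: A planar flow with an oscillating pressure.}
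On the cylinder, let
\[
a'=I-\theta\epsilon\,W^\sharp\otimes e_2,\qquad h'=(1-\theta)\epsilon W^\sharp .
\]
The columns of $a'$ are divergence-free. Let $(v',q')$ be the smooth solution of the linear problem with these coefficients, with $u=e_2$, and with $v'(0)=e_2$. Since $D_tW^\sharp=0$, the formula \eqref{pf} becomes
\[
D_tv'=-(a')^T\nabla q'=\epsilon'\,Q\big((1+\theta(v_2'-1))(a')^{-1}W^\sharp\big).
\]
By Lemma~\ref{LQ}, we have $Q=Q_0+O(N^{-1})$ on $H^k$ for every large $k$. Hence, $e=v'-e_2-\epsilon\nabla\phi^\sharp$ satisfies $\|D_te\|_{H^k}=O(\|e\|_{H^k}+N^{-1})$ and $e(0)=0$. Gronwall's lemma gives, in every $H^k$,
\begin{equation}\label{base}
v'=e_2+O(N^{-1}),\qquad v'_t=O(1),\qquad\nabla q'=-\cos(Nt)\nabla\phi^\sharp+O(N^{-1}).
\end{equation}

\emph{Step 3: The coefficients.}
With $\nabla^\perp=(-\p_2,\p_1)$, define on the channel
\[
\kappa=N^{-r-1}\nabla^\perp\big(\eta^\sharp\sin N(y_1+y_2)\big),\qquad a=\begin{pmatrix}a'&\kappa\\0&1\end{pmatrix},\qquad\psi=\big(v'-(a')^{-1}e_2,\,0\big),\qquad v_0=e_2 .
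\]
Then \eqref{H2} holds. The field $a\psi=(a'v'-e_2,0)$ is divergence-free, and $g=(1-\theta)\epsilon\,n\cdot W^\sharp$. Thus, \eqref{H4} holds, and we may use $h=\psi$ and $\chi=0$ in \eqref{L}--\eqref{U}. The datum $v_0$ is admissible.

As $N\to\infty$, we have $\|\kappa\|_{L^\infty H^r}\le C+o(1)$, with $C$ independent of $\lambda$. Moreover, $\kappa$ tends to zero in $L^\infty L^\infty$, $\kappa_t$ in $L^\infty H^{r-1}$, $\psi$ in $L^\infty H^r$, and $\epsilon W^\sharp$ in $C^\gamma([0,1];H^r)$. For the first choice of $\phi$, we also have $\|\kappa_t\|_{L^\infty H^r}\le C$. For the second, we have $\|\p_t(\epsilon W^\sharp)\|_{L^\infty L^\infty}\le C+o(1)$. Note that $g=0$ if $\theta=1$, while $a_t$ reduces to $\kappa_t$ if $\theta=0$. Therefore, in each of the four cases, the family indexed by $\lambda\ge1$ and $N\ge N_0(\lambda)$ satisfies the modified assumptions uniformly.

\emph{Step 4: Resonance.}
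Let $f$ solve $(\p_t+\p_2)f=-\kappa\cdot\nabla q'$ with $f(0)=0$. Then $f=O(N^{k-r})$ and $f_t=O(N^{k+1-r})$ in $C^k$, for every $k\ge0$. By \eqref{base},
\[
-\kappa\cdot\nabla q'=N^{-r}\cos(Nt)\cos N(y_1+y_2)\,\big(\eta(\p_2-\p_1)\phi\big)^\sharp+O(N^{-r-1}).
\]
Integrating along the characteristics, we find that, in $L^\infty$,
\begin{equation}\label{res}
f=\frac t2N^{-r}\big(\eta(\p_2-\p_1)\phi\big)^\sharp\cos N(y_1+y_2-t)+O(N^{-r-1}).
\end{equation}
Put $\tilde v=(v',f)$ and $\tilde h=\psi+a^{-1}(\kappa f,0)$. Then $a(\tilde v-\tilde h)=(0,1,f)\in L^2_\sigma$. Since nothing depends on $y_3$, the pair $(\tilde v,q')$ solves \eqref{L}--\eqref{U} exactly, with $\tilde h$ in place of $h$, with $\chi=0$, and with $\tilde v(0)=v_0$. The $\cA$ norms of $a$, $h$, $\tilde h$, and $\tilde v$ are $O(1)$, and $\|\tilde h-h\|_{\cB}=O(N^{1-2r})$.

Suppose now that, for some $\tau$ and $M$, all the solutions $v$ of the family satisfy $\|v\|_{L^\infty(0,\tau;H^r)}\le M$. For fixed $\lambda$, the estimate \eqref{st2} gives
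\[
\|v_3(\tau)-f(\tau)\|_{L^2}=O(N^{1-2r})=o(N^{-r}).
\]
Let $\varphi_N=\eta^\sharp(\tau)\cos N(y_1+y_2-\tau)$. This function is compactly supported in the channel, and $\|\varphi_N\|_{H^{-r}(\RR\times\TT^2)}\le(C+o(1))N^{-r}$. Using \eqref{res}, we arrive at
\[
(c\lambda\tau-o(1))N^{-r}\le\int v_3(\tau)\varphi_N\le(C+o(1))MN^{-r},
\]
where $c,C>0$ do not depend on $\lambda$. Letting $N\to\infty$ and then $\lambda\to\infty$ gives a contradiction.
\end{proof}

\end{document}
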